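\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\andf}{\quad\hbox{and}\quad}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The Hall-MHD system in critical spaces]
{A short proof of the well-posedness of the Hall-magnetohydrodynamics system in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Danchin and Tan on the 3D incompressible Hall-magnetohydrodynamic system with arbitrary positive viscosity and resistivity. The system is globally well-posed if the initial velocity, magnetic field and current are small in $\dot B^{\frac3p-1}_{p,1}$, $1\leq p<\infty$, and locally well-posed if only the current is small. In both cases, additional Sobolev regularity is propagated and the energy balance holds.

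All these statements are obtained from one sequence of Picard iterates for the original unknowns. The proof needs no extended system, no regularization of the data and no previous existence theory.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem for the incompressible Hall-magnetohydrodynamics system (Hall-MHD) in $\R^3$:
\begin{align}
&\partial_tu+\Div(u\otimes u)+\nabla P=(\nabla\times B)\times B+\mu\Delta u,\label{eq:u}\\
&\partial_tB=\nabla\times\bigl((u-h\nabla\times B)\times B\bigr)+\nu\Delta B,\label{eq:B}\\
&\Div u=\Div B=0,\label{eq:div}\\
&(u,B)|_{t=0}=(u_0,B_0).\label{eq:data}
\end{align}
Here $u$ is the velocity of a conducting fluid, $P$ its pressure, $B$ the magnetic field and $J:=\nabla\times B$ the current. The viscosity $\mu$, the resistivity $\nu$ and the Hall number $h$ are positive constants. The Hall term $h\nabla\times(J\times B)$, which is absent from classical MHD, matters in phenomena such as magnetic reconnection. It contains two derivatives of $B$, as many as the diffusion.
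\medbreak
A derivation of the system from two-fluid and kinetic models may be found in \cite{ADFL}. Chae, Degond and Liu \cite{CDL} constructed global weak solutions and local smooth solutions, and Chae and Lee \cite{CL} showed that smooth solutions are global under a smallness condition in $L^2$-based Besov spaces. The scalings of the Navier-Stokes equations, of classical MHD and of \eqref{eq:B} with $u=0$ suggest that $u$, $B$ and $J$ should all be measured in a space that is invariant under $z\mapsto\lambda z(\lambda\,\cdot)$. Well-posedness in the spaces $\dot B^{\frac3p-1}_{p,1}$, which have this invariance, was established by Danchin and Tan \cite[Theorem 2.1]{DT}. Liu and Tan \cite{LT} then allowed different Lebesgue exponents for $u$ and $B$, and Ferreira and da Silva \cite{FS} treated Besov-Morrey spaces. Mild solutions in other functional settings have been built by Dai and Liu \cite{DL}, by Fujii \cite{Fu} and, for the Hall equation in domains, by Monniaux \cite{Mo}. For results in low-order Sobolev spaces, see \cite{DT2,Zh}.
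\smallbreak
The proofs in \cite{DT,LT,FS} go through an \emph{extended system}, in which $J$ is an independent unknown and $B$ is replaced in one place by ${\rm curl}^{-1}J$. In \cite{DT}, once this system has been solved, a Gronwall argument at a lower level of regularity shows that $J$ is the curl of $B$. The local result calls for a second fixed point lemma, and uniqueness for a separate stability estimate. Finally, Sobolev regularity is obtained by smoothing the data, applying the existence and continuation theory of \cite{CDL}, and passing to the limit by weak compactness and continuity of the flow map.

Our purpose is to prove the whole of \cite[Theorem 2.1]{DT} without these steps. The only nonlinear tools are the algebra property of $\dot B^{\frac3p}_{p,1}$ and the classical inequalities of Kato and Ponce. We do not discuss the two further theorems of \cite{DT}, which are specific to the case $\mu=\nu$ and $p=2$.

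\medbreak\noindent{\bf Notation.}
The exponent $p\in[1,\infty)$ is fixed, and we set
$$X:=\dot B^{\frac3p-1}_{p,1}(\R^3)\andf A:=\dot B^{\frac3p}_{p,1}(\R^3).$$
We write $L^q_T(Z)$ for $L^q(0,T;Z)$, and $\cC_b$ for bounded continuous functions. The value $T=\infty$ is allowed, in which case $[0,T]$ means $\R_+$. The relation $a\lesssim b$ stands for $a\leq Cb$, with $C$ independent of $T$ and of the functions involved, and $a\sim b$ stands for $a\lesssim b\lesssim a$. The Leray projector is denoted by $\cP$. Sobolev spaces are normed by $\|z\|_{H^\sigma}:=\|\Lambda^\sigma z\|_{L^2}$ with $\Lambda:=(1-\Delta)^{1/2}$, so that
\begin{equation}\label{eq:H}
\|z\|_{H^\sigma}^2=\|z\|_{H^{\sigma-1}}^2+\|\nabla z\|_{H^{\sigma-1}}^2.
\end{equation}

\section{Main result}

As in \cite{DT}, let $E_p(T)$ be the space of divergence free vector fields $z$ in $\cC_b([0,T];X)$ such that $\nabla^2z\in L^1_T(X)$, and let $E_p:=E_p(\infty)$. We use the norm
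$$\|z\|_{E_p(T)}:=\|z\|_{L^\infty_T(X)}+\frac{\min(\mu,\nu)}{2C_*}\,\|\nabla^2z\|_{L^1_T(X)},$$
where $C_*$ is the constant of the heat estimate in Lemma \ref{l:heat}.

\begin{theorem}\label{th}
There exists $c>0$, depending only on $p$ and $\mu/\nu$, such that the following holds for all divergence free $u_0,B_0\in X$ with $J_0:=\nabla\times B_0\in X$.
\begin{enumerate}
\item If
\begin{equation}\label{eq:small}
\|u_0\|_X+\|B_0\|_X+h\|J_0\|_X<c\mu,
\end{equation}
then \eqref{eq:u}--\eqref{eq:data} has a unique global solution with $u,B,J\in E_p$, and
\begin{equation}\label{eq:bound}
\|u\|_{E_p}+\|B\|_{E_p}+h\|J\|_{E_p}<2c\mu.
\end{equation}
\item If only $h\|J_0\|_X<c\mu$, then there is $T>0$ such that \eqref{eq:u}--\eqref{eq:data} has a unique solution with $u,B,J\in E_p(T)$.
\item In either case (with $T=\infty$ in the first one), assume also that $u_0\in H^s$ and $B_0\in H^r$, where
\begin{equation}\label{eq:sr}
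r>0\andf s\leq r\leq s+1.
\end{equation}
Then $(u,B)\in\cC_b([0,T];H^s\times H^r)$, $(\nabla u,\nabla B)\in L^2_T(H^s\times H^r)$ and, for all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\|(u,B)(t)\|_{L^2}^2+2\int_0^t\bigl(\mu\|\nabla u\|_{L^2}^2+\nu\|\nabla B\|_{L^2}^2\bigr)\,d\tau=\|(u_0,B_0)\|_{L^2}^2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:sr} contains the range $\frac3p-1<s\leq r$, $\frac3p<r\leq s+1$ of \cite{DT}. Both ranges allow $s<0$ (the latter if $p>3$). In that case $u_0$ need not be in $L^2$, and we prove \eqref{eq:energy} as an identity in $[0,\infty]$.
\end{remark}

\begin{remark}
The statement in \cite{DT} does not specify the norm of $E_p$. Passing to an equivalent norm affects only the numerical factor $2$ in \eqref{eq:bound}.
\end{remark}

Let us describe the proof. Since $(\nabla\times B)\times B=\Div(B\otimes B)-\frac12\nabla|B|^2$, eliminating the pressure turns the system for $U:=(u,B)$ into
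\begin{equation}\label{eq:U}
\partial_tU-(\mu\Delta u,\nu\Delta B)=Q(U,U),\qquad U|_{t=0}=U_0:=(u_0,B_0),
\end{equation}
where $Q=(Q_1,Q_2)$ is defined for $U'=(u',B')$ by
$$Q_1(U,U'):=\cP\Div(B\otimes B'-u\otimes u'),\qquad
Q_2(U,U'):=\nabla\times\bigl((u-h\nabla\times B)\times B'\bigr).$$

The first point is to iterate \eqref{eq:U} in a norm that contains only what Leibniz' rule in the algebra $A$ requires. On a short time interval, this norm reduces to $\|B\|_A\sim\|J\|_X$. A single bilinear estimate therefore gives global existence, local existence and uniqueness. The product estimates involved are essentially those of \cite{DT}, and the use of an auxiliary norm follows Kato \cite{Ka}.

The second point is that the iterates converge geometrically in $L^2_T(L^\infty)$, so that their $L^\infty$ norms are all dominated by \emph{one} function $g\in L^2(0,T)$. Each iterate solves a linear heat equation, for which Sobolev energy estimates need no approximation argument. An exponential weight built on $g$ then makes these estimates uniform. Proving persistence of regularity on the iterates is a known device for the Navier-Stokes equations (see e.g.\ \cite{FLZZ}), exponential weights go back to Bielecki \cite{Bi}, and commutator estimates have been used for the Hall term since \cite{CDL}.
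\medbreak
The first two items of Theorem \ref{th} are proved in Section \ref{s:wp}, and the third one in Section \ref{s:sob}. The standard facts that we use are stated in the Appendix.

\section{Well-posedness in critical Besov spaces}\label{s:wp}

Let $\cE_T$ be the space of pairs $U=(u,B)$ with $u,B,J\in E_p(T)$, normed by
$$\|U\|_{\cE_T}:=\|u\|_{E_p(T)}+\|B\|_{E_p(T)}+h\|J\|_{E_p(T)}.$$
As observed in \cite{DT}, the change of unknowns
\begin{equation}\label{eq:scaling}
U(t,x)\ \longmapsto\ \frac h\mu\,U\Bigl(\frac{h^2}\mu t,hx\Bigr)
\end{equation}
transforms the coefficients $(\mu,\nu,h)$ into $(1,\nu/\mu,1)$. By Proposition \ref{p:besov}(iv), it divides the three terms on the left of \eqref{eq:small}, as well as the norm of $\cE_\infty$, by $\mu$, up to constants that depend only on $p$. It also preserves the third item of the theorem. Hence we assume that $\mu=h=1$, and we set $m:=\min(1,\nu)$. In this section, constants depend only on $p$ and $\nu$.

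\medbreak\noindent\textbf{First step: the bilinear estimate.}
For an interval $I$, let $Y(I)$ be the Banach space of pairs $U=(u,B)$ of divergence free vector fields such that
$$\|U\|_{Y(I)}:=\|(u,B,\nabla B)\|_{L^2(I;A)}+\|(\nabla u,\nabla^2B)\|_{L^1(I;A)}+\|B\|_{L^\infty(I;A)}<\infty,$$
and let $Y_T:=Y([0,T])$. Proposition \ref{p:besov}(ii) and (iii) give
\begin{equation}\label{eq:EY}
\|U\|_{Y_T}\lesssim\|U\|_{\cE_T}.
\end{equation}
Moreover, if $U\in\cE_T$ then $B\in\cC([0,T];A)$. As the first two terms of the norm are time integrals, it follows that
\begin{equation}\label{eq:short}
\lim_{\tau\to0^+}\|U\|_{Y([t_0,t_0+\tau])}=\|B(t_0)\|_A\qquad\hbox{for all }U\in\cE_T\hbox{ and }0\leq t_0<T.
\end{equation}
Let $S(t)U_0:=(e^{t\Delta}u_0,e^{\nu t\Delta}B_0)$, and set
$$U_L(t):=S(t)U_0\andf\cB(U,U')(t):=\int_0^tS(t-\tau)\,Q(U,U')(\tau)\,d\tau.$$
Lemma \ref{l:heat} ensures that $U_L\in\cE_\infty$.

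\begin{lemma}\label{l:bil}
The operator $\cB$ maps $Y_T\times Y_T$ to $\cE_T$, and there is a constant $K$, independent of $T\in(0,\infty]$, such that
$$\|\cB(U,U')\|_{\cE_T}+\|\cB(U,U')\|_{Y_T}\leq K\|U\|_{Y_T}\|U'\|_{Y_T}.$$
\end{lemma}

\begin{proof}
Let $v:=u-\nabla\times B$. Since $\nabla$ maps $A$ to $X$, $\cP$ is bounded on $X$, and $A$ is an algebra, we have at almost every time
\begin{align*}
\|(Q_1,Q_2,\nabla\times Q_2)(U,U')\|_X
&\lesssim\|(u\otimes u',\,B\otimes B',\,v\times B')\|_A+\|\nabla(v\times B')\|_A\\
&\lesssim\|(u,B,v)\|_A\|(u',B',\nabla B')\|_A+\|\nabla v\|_A\|B'\|_A.
\end{align*}
By H\"older's inequality, the time integral of the last line is at most $C\|U\|_{Y_T}\|U'\|_{Y_T}$. The conclusion follows from Lemma \ref{l:heat} and \eqref{eq:EY}.
\end{proof}

In particular $Q(U,U)\in L^1_T(X)$ for $U\in\cE_T$. Such a pair solves \eqref{eq:u}--\eqref{eq:data} for some pressure if and only if it solves \eqref{eq:U},\footnote{If \eqref{eq:u} holds, then $\partial_tu-\Delta u-Q_1(U,U)$ is a divergence free gradient. After testing in time it is a harmonic element of $X$, hence zero. Conversely, $({\rm Id}-\cP)\Div(B\otimes B-u\otimes u)$ is a gradient.} that is, if and only if
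\begin{equation}\label{eq:mild}
U=U_L+\cB(U,U).
\end{equation}

\medbreak\noindent\textbf{Second step: the iterates.}
Using the embedding $A\hookrightarrow L^\infty$, fix $\eta>0$ so small that
\begin{equation}\label{eq:eta}
8K\eta\leq1\andf\|z\|_A\leq2\eta\ \Longrightarrow\ \|z\|_{L^\infty}\leq m/8.
\end{equation}
Suppose that $T\in(0,\infty]$ satisfies
\begin{equation}\label{eq:cond}
\|U_L\|_{Y_T}\leq\eta,
\end{equation}
and define $U^n=(u^n,B^n)$ by $U^0:=0$ and $U^{n+1}:=U_L+\cB(U^n,U^n)$. By Lemma \ref{l:bil} and induction,
\begin{equation}\label{eq:iter}
\|U^n\|_{Y_T}\leq2\|U_L\|_{Y_T}\leq2\eta\andf\|U^{n+1}-U^n\|_{Y_T}\leq2^{-n}\eta.
\end{equation}
Hence $U^n$ converges in $Y_T$ to a solution $U$ of \eqref{eq:mild}. By Lemma \ref{l:bil} again, $U\in\cE_T$ and
\begin{equation}\label{eq:sol}
\|U\|_{Y_T}\leq2\eta,\qquad\|U-U_L\|_{\cE_T}\leq4K\|U_L\|_{Y_T}^2.
\end{equation}

\medbreak\noindent\textbf{Third step: global and local existence.}
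Lemma \ref{l:heat}, \eqref{eq:EY} and \eqref{eq:short} give
$$\|U_L\|_{Y_\infty}\lesssim\|(u_0,B_0,J_0)\|_X\andf\lim_{T\to0}\|U_L\|_{Y_T}=\|B_0\|_A\lesssim\|J_0\|_X.$$
So, for $c$ small enough, \eqref{eq:cond} holds with $T=\infty$ under \eqref{eq:small}, and with some $T>0$ if only $\|J_0\|_X<c$. This proves both existence statements.

To check \eqref{eq:bound}, return for a moment to the original coefficients, and let $\varepsilon$ be the left-hand side of \eqref{eq:small}. Lemma \ref{l:heat} yields $\|U_L\|_{\cE_\infty}\leq\frac32\varepsilon$, while \eqref{eq:sol} and \eqref{eq:scaling} yield $\|U-U_L\|_{\cE_\infty}\leq C\varepsilon^2/\mu\leq Cc\,\varepsilon$. It suffices to take $Cc\leq\frac12$.

\medbreak\noindent\textbf{Fourth step: uniqueness.}
Let $U$ be the above solution, and let $U'\in\cE_T$ be any solution with the same data. Suppose that $U'\neq U$. By continuity, there is a largest $t_0\in[0,T)$ such that $U=U'$ on $[0,t_0]$. We have
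$$U-U'=\cB(U-U',U)+\cB(U',U-U'),$$
where the time integrals start at $t_0$. Lemma \ref{l:bil}, translated to $I=[t_0,t_0+\tau]$, thus gives
$$\|U-U'\|_{Y(I)}\leq K\bigl(\|U\|_{Y(I)}+\|U'\|_{Y(I)}\bigr)\|U-U'\|_{Y(I)}.$$
As $\tau\to0$, the factor on the right tends to $2K\|B(t_0)\|_A\leq4K\eta\leq\frac12$, by \eqref{eq:short} and \eqref{eq:sol}. Hence $U=U'$ on $I$ for small $\tau$, which contradicts the choice of $t_0$.

\section{Propagation of Sobolev regularity}\label{s:sob}

We keep the setting of the previous section, with any $T$ satisfying \eqref{eq:cond}, and we assume that $U_0\in H^s\times H^r$ with \eqref{eq:sr}. From now on, $C$ may also depend on $s$ and $r$, but $\eta$ and $c$ are not modified. For a pair $U=(u,B)$, define $e(U),d(U)\in[0,\infty]$ by
$$e(U)^2:=\|u\|_{H^s}^2+\|B\|_{H^r}^2\andf d(U)^2:=\|\nabla u\|_{H^s}^2+\|\nabla B\|_{H^r}^2.$$

\medbreak\noindent\textbf{First step: product estimates.}
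Set $Z^n:=(u^n,B^n,\nabla B^n)$ and
$$g(t):=\sum_{n\geq0}\|Z^{n+1}(t)-Z^n(t)\|_{L^\infty}.$$
By \eqref{eq:iter}, $g$ belongs to $L^2(0,T)$. In view of \eqref{eq:eta}, all the iterates, and their limit, satisfy at almost every time
\begin{equation}\label{eq:dom}
\|(u,B,\nabla B)\|_{L^\infty}\leq g\andf\|B\|_{L^\infty}\leq m/8.
\end{equation}

\begin{lemma}\label{l:prod}
Let $U=(u,B)$ satisfy \eqref{eq:dom}, with $e=e(U)$ and $d=d(U)$ finite, and let $v:=u-\nabla\times B$. Then
$$\|u\otimes u\|_{H^{s+1}}\leq Cg\,(e+d),\quad\|B\otimes B\|_{H^s}\leq Cg\,e,\quad\|v\times B\|_{H^r}\leq\frac m4\,d+Cg\,e.$$
\end{lemma}

\begin{proof}
The first two bounds follow from the tame estimate \eqref{eq:tame}, used with the positive exponents $s+1$ and $r\geq s$ respectively. Next, since $r-1\leq s$, we have $\|v\|_{H^{r-1}}\leq2e$ and $\|\nabla v\|_{H^{r-1}}\leq2d$, whence $\|v\|_{H^r}\leq2(e+d)$. The commutator estimate \eqref{eq:com} now gives
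\begin{align*}
\|v\times B\|_{H^r}&\leq\|B\|_{L^\infty}\|v\|_{H^r}+C\bigl(\|\nabla B\|_{L^\infty}\|v\|_{H^{r-1}}+\|v\|_{L^\infty}\|B\|_{H^r}\bigr)\\
&\leq2\|B\|_{L^\infty}\,d+Cg\,e.\qedhere
\end{align*}
\end{proof}

It matters that the coefficient of $d$ in the last bound does not depend on $r$. Using \eqref{eq:tame} there instead of \eqref{eq:com} would force $c$ to depend on $r$.

\medbreak\noindent\textbf{Second step: uniform estimates for the iterates.}
Let $e_n:=e(U^n)$ and $d_n:=d(U^n)$. Assume that $e_n\in L^\infty(0,t)$ and $d_n\in L^2(0,t)$ for all finite $t\leq T$, which is true for $n=0$. By Lemma \ref{l:prod},
\begin{equation}\label{eq:rhs}
Q_1(U^n,U^n)\in L^1_t(H^s)+L^2_t(H^{s-1})\andf Q_2(U^n,U^n)\in L^2_t(H^{r-1}).
\end{equation}
Hence Lemma \ref{l:energy} applies to both components of $U^{n+1}$. It shows that the assumption holds at rank $n+1$, and so for all $n$. With $v^n:=u^n-\nabla\times B^n$, it also gives, after integration by parts,
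\begin{multline*}
\frac12\frac d{dt}e_{n+1}^2+m\,d_{n+1}^2\leq\|u^n\otimes u^n\|_{H^{s+1}}\|\nabla u^{n+1}\|_{H^{s-1}}\\
+\bigl(\|B^n\otimes B^n\|_{H^s}+\|v^n\times B^n\|_{H^r}\bigr)\,d_{n+1}.
\end{multline*}
By \eqref{eq:H}, $\|\nabla u^{n+1}\|_{H^{s-1}}\leq\min(e_{n+1},d_{n+1})$. Therefore, by Lemma \ref{l:prod} and Young's inequality, the right-hand side is at most
$$\frac m4\,d_nd_{n+1}+Cg\,(e_nd_{n+1}+d_ne_{n+1})\leq\frac m4\,(d_n^2+d_{n+1}^2)+\frac G2\,(e_n^2+e_{n+1}^2),$$
where $G\in L^1(0,T)$ is a constant multiple of $g^2$, independent of $n$. Thus
$$\frac d{dt}e_{n+1}^2+m\,d_{n+1}^2\leq\frac m2\,d_n^2+G\,(e_n^2+e_{n+1}^2).$$
Introduce
$$w(t):=\exp\Bigl(-3\int_0^tG\,d\tau\Bigr)\andf I_n(t):=\int_0^tw\,(m\,d_n^2+2G\,e_n^2)\,d\tau.$$
Multiplying the previous inequality by $w$ and integrating, we get
$$w(t)\,e_{n+1}^2(t)+I_{n+1}(t)\leq e(U_0)^2+\tfrac12I_n(t).$$
Since $I_0=0$, the left-hand side is at most $2e(U_0)^2$ for all $n$, by induction. Consequently,
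\begin{equation}\label{eq:unif}
e_n^2(t)+m\int_0^td_n^2\,d\tau\leq2e(U_0)^2\exp\bigl(3\|G\|_{L^1(0,T)}\bigr)\qquad\hbox{for all }t\in[0,T].
\end{equation}

Whenever $g(t)<\infty$, the sequence $U^n(t)$ converges uniformly in $x$, and its limit is $U(t)$ for almost every $t$. By weak lower semicontinuity of the norms and Fatou's lemma, \eqref{eq:unif} implies that $e(U)\in L^\infty(0,T)$ and $d(U)\in L^2(0,T)$. Then \eqref{eq:rhs} holds for $U$ as well, and Lemma \ref{l:energy}, applied to \eqref{eq:mild}, shows that $U$ is continuous with values in $H^s\times H^r$. This is the regularity claimed in the theorem.

\medbreak\noindent\textbf{Third step: the energy balance.}
Suppose first that $u_0\in L^2$. Replacing $s$ by $\max(s,0)$ preserves \eqref{eq:sr}, so we may assume that $s\geq0$. By \eqref{eq:rhs} for $U$, Lemma \ref{l:energy} then applies with $\sigma=0$. For almost every $t$, the fields $u$ and $B$ are in $H^1\cap L^\infty$, so that $\nabla|u|^2$ and $\nabla|B|^2$ are orthogonal to $u$ in $L^2$. Hence
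$$\frac12\frac d{dt}\|U\|_{L^2}^2+\|\nabla u\|_{L^2}^2+\nu\|\nabla B\|_{L^2}^2=\int_{\R^3}\Bigl((J\times B)\cdot u+\bigl((u-J)\times B\bigr)\cdot J\Bigr)dx.$$
The integrand vanishes pointwise, which proves \eqref{eq:energy}.

Suppose finally that $u_0\notin L^2$. We have to show that the left-hand side of \eqref{eq:energy} is infinite, which is clear for $t=0$. If it were finite for some $t>0$, then \eqref{eq:dom} would give $Q_1(U,U)=\cP(B\cdot\nabla B-u\cdot\nabla u)\in L^1_t(L^2)$. By Lemma \ref{l:energy}, $\nabla(u-e^{\tau\Delta}u_0)$ would be in $L^2_t(L^2)$, and hence so would $\nabla e^{\tau\Delta}u_0$. By Plancherel's theorem, this means that
$$\int_{\R^3}\bigl(1-e^{-2t|\xi|^2}\bigr)|\widehat u_0(\xi)|^2\,d\xi<\infty.$$
Together with $u_0\in H^s$, this forces $u_0\in L^2$, a contradiction. Theorem \ref{th} is proved.\hfill$\square$

\appendix
\section{Besov spaces, heat estimates and product laws}

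Let $(\dot\Delta_j)_{j\in\Z}$ and $(\dot S_j)_{j\in\Z}$ be the homogeneous Littlewood-Paley blocks and low-frequency cut-offs, and let $\cS'_h$ be the set of tempered distributions $z$ such that $\|\dot S_jz\|_{L^\infty}\to0$ as $j\to-\infty$. The space $\dot B^\sigma_{p,1}$ consists of those $z\in\cS'_h$ for which
$$\|z\|_{\dot B^\sigma_{p,1}}:=\sum_{j\in\Z}2^{j\sigma}\|\dot\Delta_jz\|_{L^p}<\infty.$$
The following facts are classical, see \cite[Chapter 2]{BCD}.

\begin{proposition}\label{p:besov}
Let $1\leq p<\infty$.
\begin{enumerate}
\item[(i)] $X$ and $A$ are Banach spaces, $A\hookrightarrow L^\infty$, and $\|ab\|_A\lesssim\|a\|_A\|b\|_A$.
\item[(ii)] For $z\in\cS'_h$, we have $\|\nabla z\|_X\sim\|z\|_A$ and $\|z\|_A^2\lesssim\|z\|_X\|\nabla^2z\|_X$.
\item[(iii)] Fourier multipliers that are homogeneous of degree $0$ and smooth away from the origin are bounded on $X$. In particular $\cP$ is bounded on $X$, and $\|\nabla z\|_X\sim\|\nabla\times z\|_X$ if $z\in\cS'_h$ is divergence free.
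\item[(iv)] $\|\lambda z(\lambda\,\cdot)\|_X\sim\|z\|_X$, uniformly in $\lambda>0$.
\item[(v)] There is $c_0>0$ such that $\|e^{t\Delta}\dot\Delta_jz\|_{L^p}\lesssim e^{-c_04^jt}\|\dot\Delta_jz\|_{L^p}$ for all $t\geq0$ and $j\in\Z$.
\end{enumerate}
\end{proposition}

The next two lemmas are also standard. Both concern the unique tempered solution
\begin{equation}\label{eq:duhamel}
z(t)=e^{\gamma t\Delta}z_0+\int_0^te^{\gamma(t-\tau)\Delta}f(\tau)\,d\tau
\end{equation}
of the heat equation $\partial_tz-\gamma\Delta z=f$, $z|_{t=0}=z_0$, where $\gamma>0$.

\begin{lemma}\label{l:heat}
There is a constant $C_*=C_*(p)$ such that, if $z_0\in X$ and $f\in L^1_T(X)$, then $z\in\cC_b([0,T];X)$ and
$$\max\Bigl(\|z\|_{L^\infty_T(X)},\ \frac\gamma{C_*}\|\nabla^2z\|_{L^1_T(X)}\Bigr)\leq\|z_0\|_X+\|f\|_{L^1_T(X)}.$$
\end{lemma}

\begin{proof}
The heat semigroup is strongly continuous and contractive on $L^p$, hence on $X$. Bernstein's inequality and Proposition \ref{p:besov}(v) give $\gamma\int_0^\infty\|\nabla^2e^{\gamma t\Delta}z_0\|_X\,dt\leq C_*\|z_0\|_X$. The integral term in \eqref{eq:duhamel} is then handled by Minkowski's inequality.
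\end{proof}

\begin{lemma}\label{l:energy}
Let $\sigma\in\R$ and $T<\infty$. If $z_0\in H^\sigma$ and $f\in L^1_T(H^\sigma)+L^2_T(H^{\sigma-1})$, then $z\in\cC([0,T];H^\sigma)\cap L^2_T(H^{\sigma+1})$, the function $\|z\|_{H^\sigma}^2$ is absolutely continuous, and
$$\frac12\frac d{dt}\|z\|_{H^\sigma}^2+\gamma\|\nabla z\|_{H^\sigma}^2=\langle\Lambda^\sigma f,\Lambda^\sigma z\rangle\qquad\hbox{a.e.\ on }(0,T).$$
\end{lemma}

\begin{proof}
If the data are spectrally supported in a ball, the equation is an ordinary differential equation in $H^\sigma$ and the identity is clear. By Gronwall's lemma, it bounds $z$ in $\cC([0,T];H^\sigma)\cap L^2_T(H^{\sigma+1})$ in terms of the norms of $z_0$ and $f$. The general case follows by linearity and frequency truncation.
\end{proof}

Finally, we recall the inequalities of Kato and Ponce \cite[Appendix, Lemmas X1 and X4]{KP}.

\begin{proposition}
Let $\sigma>0$ and $a,b\in H^\sigma\cap L^\infty$. Then
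\begin{equation}\label{eq:tame}
\|ab\|_{H^\sigma}\leq C_\sigma\bigl(\|a\|_{L^\infty}\|b\|_{H^\sigma}+\|b\|_{L^\infty}\|a\|_{H^\sigma}\bigr).
\end{equation}
If in addition $\nabla a\in L^\infty$, then
\begin{equation}\label{eq:com}
\|\Lambda^\sigma(ab)-a\Lambda^\sigma b\|_{L^2}\leq C_\sigma\bigl(\|\nabla a\|_{L^\infty}\|b\|_{H^{\sigma-1}}+\|b\|_{L^\infty}\|a\|_{H^\sigma}\bigr).
\end{equation}
\end{proposition}

These inequalities are often stated for Schwartz functions. They extend to the above classes by mollification, cut-off and weak lower semicontinuity of the left-hand sides.

\end{document}
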